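\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{num}[thm]{}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dv}{div}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\un}{\mathbf 1}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
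\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sh}{\mathsf h}
\newcommand{\sw}{\mathsf w}

\begin{document}
\title[Motivic decompositions over excellent schemes]{Motivic decompositions of families with Tate or abelian type fibers over excellent schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the motivic decomposition conjecture, as formulated by Cavicchi, D\'eglise and Nagel, for every proper morphism $f:X\to S$ with $X$ regular whose geometric fibers have mixed Tate motives or, more generally, motives of abelian type. The base is any excellent scheme of finite dimension, and no condition is imposed on the way the fibers degenerate. For projective $f$ we also prove relative hard Lefschetz for Chow motives. The proof does not use the topological decomposition theorem, and it yields that theorem for these families in mixed characteristic.
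\end{abstract}
\maketitle

\section{Introduction}

Let $f:X\to S$ be a proper morphism with $X$ regular. Suppose that the motive of every geometric fiber is built from Tate motives. Must the Chow motive $h_S(X)$ then be a sum of intermediate extensions of Artin-Tate motives?

The question comes from the work of Cavicchi, D\'eglise and Nagel \cite{CDN}. They extend the conjecture of Corti and Hanamura \cite{CH} to arbitrary bases, by asking for a \emph{BCH-decomposition} $h_S(X)\simeq\bigoplus j_{\lambda!*}(M_\lambda)$. Here $M_\lambda$ is a Chow motive on a regular locally closed subscheme of $S$, its $\ell$-adic realization is a shifted local system, and $j_{\lambda!*}(M_\lambda)$ realizes to the intermediate extension of that system. Their Theorem A gives such a decomposition when $f$ is smooth with Tate fibers and $S$ is regular. Their Theorem B gives one for quadric bundles in characteristic zero which are generic or have a normal crossing discriminant. Our first result answers the question in general.

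\begin{thmi}[see Corollary \ref{cor:tate}]
Let $S$ be a separated excellent noetherian scheme of finite dimension. Let $f:X\to S$ be proper, with $X$ regular, and assume that the motives of the geometric fibers are mixed Tate. Then there is a BCH-decomposition
$$h_S(X)\simeq\bigoplus_\lambda j_{\lambda!*}\big(\rho_!(V_\lambda)\big)(-n_\lambda)[-2n_\lambda],$$
where $\rho_!(V_\lambda)$ is the motive of a simple Artin representation $V_\lambda$. The factors are unique up to order and isomorphism.
\end{thmi}

This covers every quadric bundle with regular total space. It need not be flat, its discriminant is arbitrary, and $2$ need not be invertible on $S$.

\medskip\noindent\textbf{Fibers of abelian type.}
The proof applies to the larger class of motives generated by abelian varieties (Definition \ref{df:ab}).

\begin{thmi}[see Theorems \ref{thm:main} and \ref{thm:rhl}]
Let $S$ be as above. Let $f:X\to S$ be proper, with $X$ regular, and assume that the motives of the geometric fibers are of abelian type. Then $h_S(X)$ has a BCH-decomposition into indecomposable factors, unique up to order and isomorphism. If $f$ is projective, relative hard Lefschetz holds for this decomposition in the category of Chow motives over $S$.
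\end{thmi}

Apart from \cite{CDN}, the closest earlier work is that of Wildeshaus \cite{Wil17}. He constructs intermediate extensions of Chow motives of abelian type under hypotheses on a stratification of the morphism. His comparison with perverse sheaves rests on Lieberman's theorem that homological and numerical equivalence agree on abelian varieties in characteristic zero. Over a field, other known cases include modular families \cite{GHM}, semismall maps \cite{dCM04}, conic bundles over surfaces \cite{NS}, certain abelian fibrations \cite{MSY,BFIM}, and intersection complexes of threefolds \cite{RV}.

In mixed characteristic there is a further difficulty. The decomposition theorem of \cite{BBD} is not available there, so there is no sheaf-theoretic statement to lift. To our knowledge, even the $\ell$-adic consequence of Theorem A is new over such bases. We bound the stalks and costalks of the factors directly, as motives. The tool is an analogue of Artin's vanishing theorem for a functor with values in real vector spaces, which we prove by the method of Akizuki and Nakano.

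\medskip\noindent\textbf{Possible developments.}
We do not prove the conjecture for arbitrary fibers; over a point it contains the Chow-K\"unneth conjecture. Outside the Tate case, we also do not prove that the $\ell$-adic local systems which occur are semisimple.

\section*{Plan of the paper}
Section 2 splits $h_S(X)$ into indecomposable factors, following ideas of \cite{Wil17}. Section 3 constructs an auxiliary cohomology theory with positive definite Hodge forms. Section 4 uses it to prove the vanishing theorem over a henselian base. Section 5 passes to excellent schemes by Artin approximation and identifies the factors as intermediate extensions.

\section*{Notations and conventions}
Schemes are separated, excellent, noetherian and of finite dimension. We write $\DM_c(S)$ for constructible rational motives, $h(X)=h_S(X)=f_*\un_X$, and $M\tw b=M(b)[2b]$. For $x\in S$, the stalk $i_x^*M$ and the costalk $i_x^!M$ are computed on $\Spec\cO_{S,x}$. We use the following results.
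\begin{itemize}
\item The six functors preserve constructibility. Localization, absolute purity, invariance under finite universal homeomorphisms, and continuity for limits with affine transition maps hold \cite{CD19}. By Popescu's theorem and continuity, $f_*$ and $i^!$ commute with regular base change. Gysin morphisms satisfy the usual formulas \cite{Deg}.
\item If $S$ is regular, $\un_S$ is dualizing \cite[\S2.3]{Cis}.
\item The realization $\rho_\ell$ on $S[1/\ell]$ commutes with the six functors \cite{CD16}.
\item $\DM_c(S)$ has a bounded weight structure, whose heart is the category of Chow motives \cite{Heb,Bon14}. The heart contains $h_S(X)$ for $X$ regular and proper. The functor $f^*$ preserves weights $\le0$, and $f^!$ preserves weights $\ge0$. Restriction of Chow motives to an open subscheme is full \cite[Thm.~1.7]{Wil12}.
\item An additive functor $F$ from Chow motives to vector spaces extends to the homological functor $M\mapsto H^0F(t(M))$, where $t(M)$ is a weight complex \cite[\S2.1]{Bon21}. If $F=\bigoplus F^w$ is graded, we put
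$$F^j(M)=\bigoplus_aH^aF^{j-a}(t(M)),$$
and we write $F_0(M)$ for the part with $a=0$.
\end{itemize}
We abbreviate strict normal crossing to snc.

\section{Motives of abelian type and indecomposable factors}

\subsection{Motives of abelian type over a field}
For a smooth projective curve $C$ with geometrically connected fibers and a section, write $h(C)=\un\oplus h^1(C)\oplus\un\tw{-1}$. Up to isomorphism, $h^1(C)$ does not depend on the section, and its dual is $h^1(C)\tw1$.

\begin{df}\label{df:ab}
A Chow motive $P$ over a field $k$ is \emph{of abelian type} if $P_{\bar k}$ is a direct factor of a finite sum of motives $h(A)\tw b$, with $A$ an abelian variety. It has \emph{degree $w$} if $P_{\bar k}$ is a direct factor of a finite sum of motives $h^1(C)^{\otimes(w+2b)}\tw b$. In that case $P[-a]$ is called a \emph{cell} of degree $w+a$.

An object of $\DM_c(k)$ is \emph{of abelian type} if it lies in the thick subcategory generated by Chow motives of abelian type. It has \emph{degree $\le n$} if it is an iterated extension of cells of degree $\le n$; similarly for $<n$, $\ge n$ and $>n$. It is \emph{mixed Tate} if it lies in the thick subcategory generated by the $\un(b)$.
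\end{df}

\begin{num}\label{num:ab}
For a finite field extension $p$, a motive $M$ is a direct factor of $p_*p^*M$. By continuity, $M$ is therefore of abelian type if $M_{\bar k}$ is, and it is Artin-Tate if $M_{\bar k}$ is mixed Tate. The weight structure restricts to these subcategories, with the expected hearts \cite[\S\S4.3, 5.2]{Bon10}. We recall three facts.
\begin{enumerate}
\item Chow motives of abelian type are finite dimensional. Hence their numerically trivial endomorphisms form a nilpotent ideal, and the quotient category by numerical equivalence is semisimple, with finite dimensional Hom spaces. The radical consists of the numerically trivial morphisms. A non-zero object has non-zero $\ell$-adic cohomology \cite{Kim,Jan,AK}.
\item Each indecomposable Chow motive of abelian type has a degree. Over $\bar k$ this follows from \cite{Kun} and the Krull-Schmidt theorem. The projectors on the various degrees are canonical modulo numerical equivalence, so their classes descend to $k$, and (1) applies.
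\item A motive of abelian type is an iterated extension of objects $P_a[-a]$, where $P_\bullet$ is a weight complex of abelian type with numerically trivial differentials. This follows by iterating the minimal weight filtration of \cite[\S2]{Wil17}.
\end{enumerate}
\end{num}

\subsection{Indecomposable factors}

\begin{num}\label{num:dual}
Let $S$ be regular local of dimension $e$, with closed point $i$. Let $X$ be regular, connected, of dimension $d$ and proper over $S$, and put $M=h(X)$. Absolute purity gives $f^!\un\simeq\un\tw{d-e}$ locally on $X$. These isomorphisms differ by rational scalars, so they can be glued. We obtain a perfect pairing $M\otimes M\to\un\tw{e-d}$, and hence
\begin{equation}\label{eq:dual}
i^!M\simeq(i^*M)^\vee\tw{-d}.
\end{equation}

For any local $S$, completion preserves the regularity of $X$ and does not change the morphism $i^!M\to i^*M$. A complete local ring is a quotient of $\fo[[x_1,\dots,x_m]]$, where $\fo$ is a complete discrete valuation ring of characteristic zero. So \eqref{eq:dual} holds over any local base.
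\end{num}

\begin{prop}\label{prop:KS}
Let $X$ be regular and proper over $S$, with geometric fibers of abelian type. Then $h_S(X)$ is a finite sum of Chow motives $N_\lambda$ with local endomorphism rings. Each $N_\lambda$ has irreducible support $Z_\lambda$, and its stalks and costalks are of abelian type. It stays indecomposable over $\Spec\cO_{S,x}$ for every $x\in Z_\lambda$.

Its stalk $P_\lambda$ at the generic point $\eta_\lambda$ of $Z_\lambda$ is an indecomposable Chow motive, and $(\eta_\lambda,P_\lambda)$ determines $N_\lambda$ up to isomorphism.
\end{prop}

\begin{proof}
Let $N\ne0$ be a direct factor of $h_S(X)$. Its stalks and costalks are of abelian type, by proper base change and \eqref{eq:dual}. At a generic point of its support they coincide, so the stalk there is a non-zero Chow motive. It has non-zero cohomology. For $\ell=2,3$, stratify $S[1/\ell]$ by connected subschemes on which all $R^jf_*\QQ_\ell$ are lisse. The sum of their ranks over all strata bounds the number of factors in any decomposition of $h_S(X)$. So there is a finite decomposition into indecomposables.

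Every $\phi\in\End(N)$ is algebraic over $\QQ$. Indeed, if an endomorphism of a distinguished triangle is killed by polynomials $p$ and $q$ on the outer terms, it is killed by $pq$ on the middle term. With \ref{num:ab}(1) and weight decompositions, this proves the claim on each stalk. Continuity, localization and noetherian induction then prove it over $S$. If $N$ is indecomposable, each endomorphism is thus nilpotent or invertible, and $\End(N)$ is local.

By fullness and continuity, the restriction of $N$ to an open subscheme or a local scheme of $S$ is zero or has a local endomorphism ring. If the support were reducible, it would be disconnected on some open subscheme, which is impossible. Finally, an isomorphism of generic stalks lifts to $S$, and so does its inverse. The two composites are units, since the endomorphism rings are local.
\end{proof}

\section{Lefschetz operators and real polarizations}

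The purpose of this section is to construct the functors $\cH_A$ of \ref{num:H}. They rest on a non-strict Hodge-Riemann inequality, which serves only as a tool and which we prove in full. Its proof uses the weak and hard Lefschetz theorems \cite{Del}, the operators studied in \cite{LL}, and Krivine's argument on preordered rings \cite{Kri}.

Until \ref{num:H}, a \emph{variety} is smooth, projective and connected over a fixed algebraically closed field. We write $H^*$ for cohomology with coefficients in $\Ql$, and we trivialize Tate twists. Divisor classes have rational coefficients. The \emph{level} of $H^i(V)$ is $i-\dim V$.

An ample class $L$ defines an $\mathfrak{sl}_2$-triple $(L,\sh,\Lambda)$, where $\sh=[L,\Lambda]$ is multiplication by the level. Let $\sw=e^Le^{-\Lambda}e^L$. The \emph{Hodge form} on even cohomology is
$$Q(a,b)=(-1)^i\int a\cdot\sw b\qquad(a\in H^{2i}).$$
It is symmetric, non-degenerate and compatible with products. For a divisor class $y$, put $T_y=[y,\Lambda]$; then $[T_y,L]=2y$. Conjugation by $\sw$ sends $L,\Lambda,T_y$ to $-\Lambda,-L,-T_y$. So $\Lambda$ is the $Q$-adjoint of $L$, and $T_y$ is self-adjoint.

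\subsection{Ratios of ample classes}
Let $\cP$ be the set of $s\in\Ql$ for which there are a variety $V$, ample classes $x,y$ and a class $\tau\ne0$ of level $-1$ with
$$x^2\tau=0,\qquad y\tau=sx\tau.$$
By hard Lefschetz, $0\notin\cP$.

\begin{lm}\label{lm:cut}
Let $\tau\ne0$ have level $-m<0$. Let $\Pi$ be a product of $m-1$ ample classes, and let $x,y$ be ample. Then $\Pi x\tau\ne0$. If $\Pi x^2\tau=0$ and $\Pi y\tau=s\Pi x\tau$, then $s\in\cP$.
\end{lm}

\begin{proof}
Restrict to a smooth complete intersection whose class is a multiple of $\Pi$. By weak Lefschetz, $\tau$ restricts to a non-zero class of level $-1$, and the Gysin map is injective in positive levels.
\end{proof}

\begin{prop}
The set $\cP$ contains $\QQ_{>0}$ and is stable under sums, products and inverses. The $\QQ$-algebra $\cR=\cP-\cP$ has a homomorphism $\sigma:\cR\to\RR$ which is positive on $\cP$.
\end{prop}

\begin{proof}
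Positive rational numbers, multiples by them, and inverses are immediate. Let $(V,x,y,\tau)$ and $(V',x',y',\tau')$ define $s$ and $s'$. On $\tau\otimes\tau'$ we have
\begin{align*}
(x+x')(y+y')&=(s+s')xx', &(x+x')^2&=2xx',\\
(x+y')(y-\epsilon x+\epsilon y')&=ss'xx', &(x+y')(\epsilon x+x'-\epsilon y')&=xx'.
\end{align*}
All the factors on the left are ample for small rational $\epsilon>0$, and any product of three of them kills $\tau\otimes\tau'$. Lemma \ref{lm:cut} gives $s+s',ss'\in\cP$.

It follows that $\cP\cap\QQ=\QQ_{>0}$. Also $n-s\in\cP$ for $n\gg0$, since $nx-y$ is ample. By Hahn-Banach, the $\QQ$-linear maps $\sigma:\cR\to\RR$ with $\sigma(1)=1$ and $\sigma(\cP)\ge0$ form a non-empty compact convex set. Take an extreme point $\sigma$. If $s,1-s\in\cP$, the equality $\sigma=\sigma(s\,\cdot)+\sigma((1-s)\,\cdot)$ forces $\sigma(s\,\cdot)=\sigma(s)\sigma$. Such elements $s$ span $\cR$, so $\sigma$ is multiplicative. It does not vanish on the group $\cP$.
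\end{proof}

We fix $\sigma$, and write $c\succeq0$ if $c\in\cR$ and $\sigma(c)\ge0$. By interpolation, a polynomial over $\Ql$ with values in $\cR$ at infinitely many rational numbers has coefficients in $\cR$.

\subsection{Pencils of operators}

\begin{df}
Let $W\subset H^{\dim V-1}(V)$ be a subspace, and let $N$ be a space of divisor classes containing an ample class $x$. Suppose that $yy'W=0$ and $yW\subset xW$ for all $y,y'\in N$. The space $\cS=\{x^{-1}y\mid y\in N\}\subset\End(W)$ is called a \emph{pencil}.
\end{df}

The eigenvalues of an element of a pencil lie in $\cR$, since $y+nx$ is ample for $n\gg0$.

\begin{ex}\label{ex:pencil}
(1) Symmetric rational $n\times n$ matrices form a pencil. Take $V=E^n$, where $E$ is an elliptic curve and $e,f$ is a symplectic basis of $H^1(E)$. Take the divisor classes $\sum a_{ij}e_if_j$ with $a$ symmetric, $x=\sum e_if_i$, and the span $W$ of the products of $n-1$ of the $e_i$.

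(2) Let $V$ be polarized by $L$, and let divisor classes act diagonally on the ordinary exterior power $\bigwedge^rH^*(V)\subset H^*(V^r)$. Let $W$ be its part of lowest level $-m$, and assume $m>0$. For $\tau\in W$, write $y\tau=L\tau'+p$ with $p$ primitive. Then $T_y\tau=-m\tau'$, so
$$L^{m-1}y\tau=-\tfrac1mL^mT_y\tau.$$
Products of $m+1$ divisor classes kill $W$. Restricting to a complete intersection as in Lemma \ref{lm:cut}, we see that the $T_y|_W$ form a pencil.

Let $b$ be the dimension of $H^{<\dim V-1}(V)$, and $t_y$ the trace of $T_y$ on this space. The case $r=b$ gives $t_y\in\cR$. The case $r=b+1$ shows that the operators $T_y+t_y$ on $H^{\dim V-1}(V)$ form a pencil.
\end{ex}

\begin{lm}\label{lm:tensor}
Let $\cS,\cS'$ be pencils. The characteristic polynomial of any element of $\cS\otimes_\QQ\cS'$ has coefficients in $\cR$, and its image under $\sigma$ has only real roots.
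\end{lm}

\begin{proof}
Work on the product of the two varieties. Rename $W\otimes W'$, $N\oplus N'$ and $x+x'$ as $W$, $N$ and $x$. Each $\Omega\in\Sym^2N$ defines $S_\Omega=x^{-2}\Omega\in\End(W)$, and every element of $\cS\otimes\cS'$ has this form.

Choose ample $\omega_1,\dots,\omega_n\in N$ with sum $x$ whose squares span $\Sym^2N$. Take a further product with $(\PP^1)^n$, with hyperplane classes $\theta_i$. Put $\tilde N=N\oplus\bigoplus\QQ\theta_i$ and $\eta=x+\sum\theta_i$. A product of $n+3$ elements of $\tilde N$ kills $W$. A product of $n+2$ elements acts by $\theta_1\cdots\theta_nx^2S_\Omega$, where $\Omega$ is its coefficient of $\theta_1\cdots\theta_n$.

Suppose that the $n+2$ factors are ample. By Lemma \ref{lm:cut}, $S_\Omega$ is invertible. If $\Omega'$ arises by changing one factor to another ample class, the same lemma puts the eigenvalues of $S_\Omega^{-1}S_{\Omega'}$ in $\cP$. Changing the factors to $\eta$ one at a time gives $\det S_\Omega\in\cP$.

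For $z\in\tilde N$, let $\Phi_\epsilon(z)$ be the coefficient of $\theta_1\cdots\theta_n$ in $z\eta\prod_i(\omega_i+\theta_i+\epsilon\eta)$. For rational $\epsilon>0$, the polynomial
$$\det\big(tS_{\Phi_\epsilon(x+\epsilon\eta)}-S_{\Phi_\epsilon(z)}\big)$$
therefore lies in $\cR[t]$ and has only real roots after applying $\sigma$. It is polynomial in $\epsilon$, and equals $\det(2t-S_{\Phi_0(z)})$ at $\epsilon=0$. Both properties persist there, by interpolation and continuity. Finally $\Phi_0$ is onto $\Sym^2N$, because $\Phi_0(y)=2xy$ for $y\in N$ and $\Phi_0(\theta_i)=2x\omega_i-\omega_i^2$.
\end{proof}

For a non-commutative polynomial $u$, let $u^*$ be obtained by reversing all words. The next proof is the classical linearization trick.

\begin{lm}\label{lm:trace}
If $u$ is a polynomial over $\cR$ in the elements of a pencil $\cS$, then $\Tr(uu^*)\succeq0$.
\end{lm}

\begin{proof}
By polarization and density of $\QQ$ in $\RR$, we may assume that $u$ has rational coefficients. There is a unipotent triangular matrix $G$ with entries in $\cS$ such that $u$ is an entry of $G^{-1}=(u_{ij})$: use one directed path for each monomial.

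Let $D,D'$ be diagonal matrices with positive rational entries $d_i,d'_j$, and put $G_1=D'^{-1}GD^{-1}$. Let $G_1^t$ be its transpose, the entries being left unchanged. By Example \ref{ex:pencil}(1), Lemma \ref{lm:tensor} applies to $\left(\begin{smallmatrix}0&G_1\\G_1^t&0\end{smallmatrix}\right)$. So the characteristic polynomial of $G_1^tG_1$ lies in $\cR[t]$, and its roots under $\sigma$ are non-negative. Its constant term is a non-zero rational number. Hence
$$\sum_{i,j}d_i^2d_j'^2\Tr(u_{ij}u_{ij}^*)=\Tr\big((G_1^tG_1)^{-1}\big)\succeq0.$$
Varying $D$ and $D'$ isolates each term.
\end{proof}

\subsection{The Hodge form}

\begin{lm}\label{lm:casimir}
Let $(V,L)$ be a polarized variety. Let $u$ be a polynomial over $\cR$ in $L\Lambda$ and the $T_y$, acting on $H^{\dim V}(V)$. Then $\Tr(uu^*)\succeq0$.
\end{lm}

\begin{proof}
Put $M=H^*(V)$, graded by level. Let $\mathcal L$ be a line bundle whose class is a positive multiple of $L$. For rational $0<t<1$, put $\epsilon=t^2$. On $\PP(\mathcal L\oplus\mathcal L^{-1})$, a multiple $\xi$ of the tautological class satisfies $\xi^2=\epsilon L^2$, and $L+\xi$ is ample. Identify the cohomology $M\oplus M\xi$ with $M\otimes\QQ^2$, and let $(e,\sh',f)$ be the standard triple on $\QQ^2$. Then $L+\xi$ acts as $L+e+\epsilon L^2f$. In a basis adapted to the Lefschetz decomposition of $M$, the corresponding operator $\Lambda_\epsilon$ has entries in $\QQ(\epsilon)$, regular at $0$.

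We compute it to first order. Put
$$a_2=L^2,\quad a_1=\tfrac14[\Lambda,a_2],\quad a_0=\tfrac16[\Lambda,a_1],\quad a_{-1}=\tfrac16[\Lambda,a_0].$$
Then $[L,a_i]=a_{i+1}$ for $i\le1$, and $12a_0=\sh^2-L\Lambda-\Lambda L$. The operator $g=a_1f-a_0\sh'-2a_{-1}e$ preserves levels and satisfies $[L+e,g]=L^2f$. So
$$\Lambda_\epsilon\equiv\Lambda+f+\epsilon[\Lambda+f,g]\pmod{\epsilon^2}.$$
Thus $T=[L,\Lambda_\epsilon]$ is $\sh+\epsilon T'$ modulo $\epsilon^2$, where the diagonal part of $T'$ with respect to $M\oplus M\xi$ is $-4a_0\sh'$. On $M_0$ this part equals $-\frac23L\Lambda$.

Now restrict to level $-1$, which is $M_0\oplus M_{-2}\xi$. The operators
$$\tfrac12(T+2),\qquad-\tfrac3{8\epsilon}T(T+2)^2,\qquad[y,\Lambda_\epsilon]$$
are regular at $\epsilon=0$. Their values there are $1\oplus0$, $L\Lambda\oplus0$ and $T_y\oplus T_y$. Substitute the last two in $u$ and multiply by the first, to get $u_\epsilon$. By Example \ref{ex:pencil}(2) and Lemma \ref{lm:trace}, $\Tr(u_\epsilon u_\epsilon^*)\succeq0$ for all our $\epsilon$. This trace is a rational function of $\epsilon$, regular at $0$, with denominator in $\QQ[\epsilon]$. Interpolation and continuity give the result at $\epsilon=0$.
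\end{proof}

Call a class on a polarized variety \emph{accessible} if it is obtained from $1$ by multiplying by algebraic classes, applying $\Lambda$, and taking $\cR$-linear combinations.

\begin{prop}\label{prop:pos}
If $v\in H^*(V)$ is accessible, then $Q(v,v)\succeq0$.
\end{prop}

\begin{proof}
We may assume that $v\in H^{2i}(V)$ and $d=\dim V>0$. The algebraic classes used are polynomials in the Chern classes of finitely many vector bundles. Embed the fiber product of their flag bundles in a projective space, and cut it by general hypersurfaces of degree $>d$ down to dimension $d$. The resulting variety is finite over $V$, since containing a given curve imposes more than $d$ conditions on such a hypersurface. Pullback to it commutes with $L$ and $\sh$, hence with $\Lambda$, and multiplies $Q$ by the degree. So we may assume that only divisor classes are used.

Apply Lemma \ref{lm:casimir} to $V\times\PP^d$, with hyperplane class $\theta$. Its middle cohomology is $\bigoplus_jH^{2j}(V)\theta^{d-j}$, which we identify with $H^{\rm ev}(V)$. The algebra of the lemma contains the $T_y$ of $V$, hence the projectors on each $H^{2j}(V)$. On each of these spaces, the components of degree $\pm2$ of the operator $L\Lambda$ of the product are non-zero rational multiples of the operators $L$ and $\Lambda$ of $V$. So the algebra contains these two operators, and also $y=\frac12[T_y,L]$.

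It therefore contains an operator $u$ which sends $1$ to $v$ and kills the other degrees. The generators are self-adjoint, so $u^*$ is the adjoint of $u$. Thus
$$\Tr(uu^*)=Q(v\theta^{d-i},v\theta^{d-i})/Q(\theta^d,\theta^d),$$
which is a positive rational multiple of $Q(v,v)$.
\end{proof}

\subsection{A homological functor}

\begin{num}
Let $\cM(Y)$ be the set of $v\in H^*(Y)$ such that $v\otimes1$ is accessible on some product $Y\times Y'$ with a product polarization. This is a variant of Andr\'e's motivated classes \cite{And}.

On a product, the operator $\Lambda_1$ of the first factor $Y_1$ equals $-\frac12[[L_1,\Lambda],\Lambda]$. Its power $\Lambda_1^{\dim Y_1}$ is a non-zero rational multiple of integration over $Y_1$. So $\cM$ is stable under exterior products and algebraic correspondences, with any polarization on the target. Using the diagonal, we can thus prescribe the polarization of $Y$ in the definition. Hence $\cM(Y)$ is a graded $\cR$-module, stable under $\Lambda$ and $\sw$ for every polarization.

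By Proposition \ref{prop:pos}, $Q$ induces a positive semidefinite form on $\cM(Y)\otimes_{\cR,\sigma}\RR$. Its kernel is also the kernel of the Poincar\'e pairing. Let $\cN(Y)$ be the quotient by this kernel. Correspondences act on $\cN$, hard Lefschetz holds, and $Q$ is positive definite. Moreover $\dim\cN(Y)\le\dim H^*(Y)$, since all larger Gram determinants vanish in $\cR$.
\end{num}

\begin{num}\label{num:H}
Now let $k$ be any field and $A$ a polarized abelian variety over $\bar k$. Put $\cH_A(Y)=\cN(Y\times A)$, graded by the K\"unneth degree on $Y$. After base change to $\bar k$, this defines a graded additive functor on Chow motives over $k$, with $\cH_A^w(P\tw b)=\cH_A^{w+2b}(P)$. We extend it to homological functors $\cH_A^j$ on $\DM_c(k)$. They are unchanged by Tate twists $(b)$. We often omit $A$.
\end{num}

\begin{lm}\label{lm:detect}
The functors $\cH_A$ kill numerically trivial morphisms between Chow motives of abelian type. If $M$ is of abelian type and $\cH_A^j(M)=0$ for all $A$ and all $j\ge n$, then $M$ has degree $<n$.
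\end{lm}

\begin{proof}
Let $\alpha$ be a numerically trivial cycle on a product $A_1\times A_2$ of abelian varieties. The class $\sw\alpha$ is algebraic \cite[2A11]{Kle}. So $Q(\alpha,\alpha)=0$, and $\alpha$ vanishes in $\cN(A_1\times A_2)$. Each matrix coefficient of $\cH_A(\alpha)$ is obtained by pairing $\alpha$ with a class of $\cM(A_1\times A_2)$, so it vanishes too.

Let $P\ne0$ have degree $w$. Then $P_{\bar k}$ is the image of a matrix of correspondences between abelian varieties $A_i$, and some entry is not numerically trivial. The column of that entry is a non-zero element of $\cH_{A_i}(P)=\cH_{A_i}^w(P)$ for some $i$. Finally, for $P_\bullet$ as in \ref{num:ab}(3), we have $\cH_A^j(M)=\bigoplus_a\cH_A^{j-a}(P_a)$. The second assertion follows.
\end{proof}

\section{A local vanishing theorem}

In this section $S$ is local, with closed point $i:s\to S$ and residue field $k$.

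\subsection{The multiplicity functor}
For a Chow motive $M$ over $S$, put
$$\mu^w(M)=\im\big(\cH^w(i^!M)\to\cH^w(i^*M)\big).$$
This imitates the intersection forms of de Cataldo and Migliorini \cite{dCM05}. Since $i^!M$ has weights $\ge0$ and $i^*M$ has weights $\le0$, only the parts $\cH_0$ contribute. We extend $\mu$ to homological functors $\mu^j$ on $\DM_c(S)$ by weight complexes over $S$. As $i_*$ is weight exact, $\mu^j(i_*M)=\cH^j(M)$.

\begin{lm}\label{lm:split}
Let $N$ be a Chow motive over $S$, with $i^!N$ and $i^*N$ of abelian type. If no non-zero direct factor of $N$ is supported at $s$, then $\mu(N)=0$ for every $A$.
\end{lm}

\begin{proof}
Choose weight truncations $P\to i^!N$ and $i^*N\to P'$, with $P,P'$ Chow motives of abelian type. On $\cH_0$, the first is surjective and the second is injective. If $\mu(N)\ne0$, the composite $P\to P'$ is not numerically trivial, by Lemma \ref{lm:detect}. By \ref{num:ab}(1), the identity of some $P''\ne0$ factors through it. By adjunction, $i_*P''$ is then a direct factor of $N$.
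\end{proof}

\subsection{Hodge theory on normal crossing strata}

\begin{num}\label{num:pair}
Fix generators of the maximal ideal of $S$. Let $X$ be regular, connected and projective over $S$, with a relatively ample class $L$ and an snc divisor $D=\bigcup_{j\in I}D_j$. The connected components of the intersections $D_J$, including $X$, are called \emph{strata}. Those lying over $s$ are called \emph{vertical}. We assume:
\begin{enumerate}
\item each generator is zero on $X$ or has its divisor supported on $D$;
\item the vertical strata are smooth over a common finite extension of $k$.
\end{enumerate}

Write $\mu(Y)=\mu(h(Y))$, and give $\mu^w(Y)$ the level $w-\dim Y$. On $\bigoplus_J\mu(D_J)$, let $\rho_j$ be the restriction along $D_j$ and $\gamma_j$ the Gysin map, both with Koszul signs. They commute with $L$ and raise the level by one. With braces for anticommutators and $c_j=c_1(\cO(D_j))$, we have
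$$\{\rho_j,\rho_l\}=\{\gamma_j,\gamma_l\}=0,\qquad\{\rho_j,\gamma_l\}=\delta_{jl}c_j.$$

Let $Y$ be a non-vertical stratum. Some generator is non-zero on $Y$; let $\sum_{j\in I'}m_jD_j$ be its divisor, with all $m_j>0$. It contains the closed fiber. So the \v Cech resolution shows that the fiber of $i^*h(Y)\to\bigoplus_{I'}i^*h(Y\cap D_j)$ has weights $<0$. Dually, the cone of $\bigoplus_{I'}i^!h(Y\cap D_j)\tw{-1}\to i^!h(Y)$ has weights $>0$. Therefore
\begin{equation}\label{eq:injsur}
\mu(Y)\hookrightarrow\bigoplus_{j\in I'}\mu(Y\cap D_j),\qquad\bigoplus_{j\in I'}\mu(Y\cap D_j)\twoheadrightarrow\mu(Y).
\end{equation}

By induction, $\mu(Y)$ is spanned by Gysin images from vertical strata $\iota:Y_1\to Y$. We extend the Poincar\'e pairing of vertical strata by $\langle\iota_*a,b\rangle=\langle a,\iota^*b\rangle$. This is well defined, because the excess intersection formula shows that $\iota_1^*\iota_{2*}$ and $\iota_2^*\iota_{1*}$ are transposes.

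The K\"unneth grading on $A$ and the operator $\sw_A$ act on the functor $\mu$. For $a$ of total degree $2p$, counting the degree on $A$, put $(a,b)=(-1)^p\langle a,\sw_Ab\rangle$. Then
$$(\rho_ja,b)=(a,\gamma_jb),\qquad(\gamma_ja,b)=-(a,\rho_jb).$$
Call $\mu(Y)$ \emph{polarized} if $L$ satisfies hard Lefschetz on it and $(a,\sw b)$ is symmetric and positive definite. Between polarized spaces, $\rho_j$ and $\gamma_j$ are highest weight vectors of weight one for $\mathfrak{sl}_2$. So their adjoints are
\begin{equation}\label{eq:kahler}
\rho_j^*=\sw^{-1}\gamma_j\sw=[\Lambda,\gamma_j],\qquad\gamma_j^*=-\sw^{-1}\rho_j\sw=-[\Lambda,\rho_j].
\end{equation}
\end{num}

The next proof adapts the Laplacian argument of Saito \cite[\S4]{Sai} and Guill\'en-Navarro Aznar \cite{GN}.

\begin{prop}\label{prop:pol}
For every stratum $Y$, the space $\mu(Y)$ is polarized.
\end{prop}

\begin{proof}
For vertical $Y$, the form is the Hodge form of $Y\times A$. Otherwise we use induction on $\dim Y$. With $I'$ as above, put
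$$K^r=\bigoplus_{J\subset I',\,|J|=r}\mu(Y\cap D_J),\qquad\rho=\sum\sqrt{m_j}\,\rho_j,\qquad\gamma=\sum\sqrt{m_j}\,\gamma_j.$$
Then $K^r$ is polarized for $r\ge1$, and $\{\rho,\gamma\}=\sum m_jc_j=0$. By \eqref{eq:injsur}, the rule $\rho a\mapsto\gamma a$ defines a surjection $\pi:\rho K^1\to K^0$ with kernel $\rho K^1\cap\ker\gamma$. It preserves the level and commutes with $L$. It also preserves the form, since
$$(\gamma a,\gamma b)=-(a,\rho\gamma b)=(a,\gamma\rho b)=(\rho a,\rho b).$$

Take commutators with $\Lambda$ in $\{\rho,\gamma\}=0$ and $\rho^2=0$. By \eqref{eq:kahler}, we get $\{\rho,\rho^*\}=\{\gamma,\gamma^*\}=:\Delta$ on $K^2$, and $\{\rho,\gamma^*\}=0$ on $K^1$. Moreover $[L,\Delta]=\{\rho,\gamma\}=0$, so $\Delta$ commutes with $\mathfrak{sl}_2$. The span of $\rho$ and $\gamma^*$ is stable under $\mathfrak{sl}_2$. Hence
$$U=\rho K^1\cap\gamma^*K^1=\ker\rho\cap\ker\gamma^*\cap\im\Delta$$
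is an $\mathfrak{sl}_2$-submodule of $K^2$, and is therefore polarized.

It remains to see that $\pi|_U$ is bijective. It is injective because $\gamma^*K^1$ is orthogonal to $\ker\gamma$. As $\Delta$ is invertible on $\rho K^1$, every element of $\rho K^1$ has the form $\gamma\gamma^*\rho b+\gamma^*\gamma\rho b$. The first term equals $\rho\gamma\gamma^*b$, so it lies in $\ker\pi$. The second term then lies in $U$.
\end{proof}

\begin{cor}\label{cor:nakano}
Suppose that $I=I_+\sqcup I_-$ and $L=\sum_{I_+}a_jD_j-\sum_{I_-}a_jD_j$, with all $a_j>0$. Let $u_j$ be the inclusion of $X\setminus D_j$, and put
$$\mathcal E=\bigotimes_{j\in I_-}u_{j!}\un\otimes\bigotimes_{j\in I_+}u_{j*}\un.$$
If $f:X\to S$ is the projection, then $\mu^n(f_*\mathcal E)=0$ for $n>\dim X$.
\end{cor}

\begin{proof}
The motive $u_{j!}\un$ is the fiber of $\un\to\un_{D_j}$, and $u_{j*}\un$ is the cone of $\un_{D_j}\tw{-1}\to\un$. Tensoring gives a weight complex for $f_*\mathcal E$, with $h(D_J)\tw{-|J\cap I_+|}$ in degree $|J\cap I_-|-|J\cap I_+|$. After rescaling the summands, $\mu^n(f_*\mathcal E)$ is thus the cohomology in level $n-\dim X$ of $\bigoplus_J\mu(D_J)$, for the first of the operators
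$$d=\sum_{I_-}\sqrt{a_j}\,\rho_j+\sum_{I_+}\sqrt{a_j}\,\gamma_j,\qquad d'=\sum_{I_-}\sqrt{a_j}\,\gamma_j-\sum_{I_+}\sqrt{a_j}\,\rho_j.$$
We have $\{d,d'\}=-L$. By Proposition \ref{prop:pol} and \eqref{eq:kahler}, $d^*=[\Lambda,d']$ and $d'^*=-[\Lambda,d]$. Taking the commutator with $\Lambda$ gives
$$\{d,d^*\}=\{d',d'^*\}+\sh.$$
So the Laplacian of $d$ is positive definite in positive levels.
\end{proof}

\subsection{Alterations with anti-ample boundary}
To apply the corollary, we need an ample divisor supported on $D$. We obtain one by keeping track of polarizations in de Jong's induction \cite{dJ}. See \cite{KW} for related results.

\begin{num}\label{num:log}
Let $X_0$ be regular, and $F_0$ an effective divisor with snc support. Let $\cC\to X_0$ be a projective pointed nodal curve, smooth outside $F_0$. The fiber power $\cC^w$ has a boundary, formed by the preimages of $F_0$ and of the marked sections, and it is log regular for this boundary. Apply toroidal resolution \cite[VI.1, VIII.3.4]{ILO}, then blow up strata over $F_0$ to make the crossings strict \cite[7.2]{dJ}. We obtain a blow-up $X\to\cC^w$ whose exceptional divisor $E$ lies over $F_0$, such that $X$ is regular and the preimage of the boundary is snc.
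\end{num}

\begin{lm}\label{lm:alt}
Let $Z$ be integral and projective over a field or an excellent discrete valuation ring. Let $Z'\subsetneq Z$ be closed and $Z_1\to Z$ a projective alteration. There is a projective alteration $p:X\to Z$ factoring through $Z_1$, with $X$ regular, and an effective divisor $F$ on $X$ with snc support containing $p^{-1}Z'$, such that $-F$ is $p$-ample.
\end{lm}

\begin{proof}
Let $\mathcal L$ be ample on $Z_1$ over $Z$. The direct image of $\mathcal L^{-1}$ is non-zero, so some twist of it has a non-zero section. This gives an effective Cartier divisor $E_1$ with $-E_1$ ample over $Z$. Add $E_1$ to the preimage of $Z'$. If $(X,F)$ solves the problem for $Z_1$, then $(X,F+nE_1)$ solves it for $Z$ when $n\gg0$. So we may replace $Z$ by any projective alteration, and ignore $Z_1$.

We may assume that $Z$ dominates the base, and we argue by induction on the dimension of the generic fiber. In dimension zero, normalize. Otherwise, after an alteration, there is a dominant morphism $Z\to Z_0$ to an integral projective scheme, whose generic fiber $C$ is a smooth geometrically connected curve. Choose a rational $1$-form $\omega\ne0$ on $C$. Choose an effective Cartier divisor $G$ on $Z$ containing $Z'$ and the zeros and poles of $\omega$.

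Mark the geometric points $s_j$ of $G\cap C$. The stack of stable maps is proper \cite[\S2]{AO}. By Chow's lemma \cite{Ols}, $(C,s_j)\to Z$ therefore extends to a stable map $\cC\to Z$ over a projective alteration $Z_0'\to Z_0$. Stability means that $\omega_{\cC/Z_0'}(\sum s_j)$ is ample over $Z\times_{Z_0}Z_0'$. Over a dense open $U\subset Z_0$, the curve $\cC$ is smooth, and $G$ and $\dv\omega$ are supported on the sections.

Apply the induction hypothesis to $(Z_0,Z_0\setminus U,Z_0')$, to get $(X_0,F_0)$. Then apply \ref{num:log} with $w=1$. For small $\epsilon>0$ and then $n\gg0$, the divisor
$$\dv\omega+\sum s_j-\epsilon E-nF_0-nG$$
on $X$ is ample over $Z$. It is supported on the boundary, with all coefficients negative. Take for $F$ a multiple of its opposite.
\end{proof}

\subsection{The vanishing theorem}

\begin{df}
For $v:W\to S$ quasi-finite, let $\delta(W)$ be the dimension of the closure of $v(W)$. Let $\cD^{\le n}(S)$ be the smallest class, stable under extensions and direct factors, which contains the motives
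$$v_!\big(h^1(C)^{\otimes w}\big)(b)[-a],\qquad a+w+\delta(W)\le n.$$
Here $C\to W$ is a smooth projective curve with geometrically connected fibers and a section.
\end{df}

\begin{thm}\label{thm:vanish}
Let $\fo$ be a complete discrete valuation ring of characteristic zero. Let $S$ be the henselization of $\mathbb A^m_\fo$ at the origin of the closed fiber. Then $\mu^j$ vanishes on $\cD^{\le n}(S)$ for $j>n$.
\end{thm}

\begin{proof}
Put $\delta=\delta(W)$. We prove that $\mu^j(v_!h^1(C)^{\otimes w})=0$ for $j>\delta+w$, by induction on $\delta+w$. By localization and induction, removing a nowhere dense closed subset of $W$ does not change these groups. So we may assume that $W$ is integral, and the claim depends only on its function field $K$ and on $C_K$. By the trace argument, we may replace $K$ by a finite extension. We may also assume that $C$ has positive genus.

Choose a point $s_0$ of $C_K$, and a rational $1$-form $\omega$ whose only zero is $s_0$ and which has at least one pole. A section of $\omega_C^{-1}(rs_0)$ not vanishing at $s_0$ provides one, for $r\gg0$. After enlarging $K$, the poles $s_1,\dots,s_q$ are rational.

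Let $y\in S$ and $y_0\in\PP^m_\fo$ be the images of $\Spec K$. Our data are defined over a finite extension $K_0\subset K$ of $\kappa(y_0)$ with $K=K_0\kappa(y)$. Let $Z_0$ be the normalization of $\overline{\{y_0\}}$ in $K_0$. The pointed curve $(C,s_0,\dots,s_q)$ has a stable model $\cC$ over a projective alteration of $Z_0$. Apply Lemma \ref{lm:alt} to get $(X_0,F_0)$ dominating this alteration. We take $F_0$ so large that, outside it, $\cC$ is smooth and $\dv\omega$ is supported on the sections. We also include in $F_0$ the zeros of the coordinates and of a uniformizer of $\fo$, whenever these are not identically zero. Let $X\to\cC^w$ be as in \ref{num:log}, with boundary $D$.

We can arrange condition (2) of \ref{num:pair} as follows. Let $\fo'$ be a union of finite extensions of $\fo$ with ramification index one, with residue field $\bar k$. It is a discrete valuation ring of characteristic zero, hence excellent. Carry out the construction on a component of $Z_0\otimes\fo'$, where the strata in the closed fiber are smooth. Then descend to a finite extension of $\fo$.

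For small $\epsilon>0$ and then $r\gg0$, the divisor
$$L=\sum_{l=1}^w\mathrm{pr}_l^*\Big(\dv\omega+\sum_js_j\Big)-\epsilon E-rF_0$$
is ample over $Z_0$. Its coefficients are positive on the horizontal components coming from $s_0$, and $\le0$ on the other components of $D$. A small perturbation makes the latter negative.

Now base change to $S$, and keep a component of $X_0$ whose function field extends $K$. Then $\dim X=\delta+w$. The scheme $W'=X_0\setminus F_0$ is quasi-finite over $S$, because $-F_0$ is relatively ample. So we may take $W=W'$. In Corollary \ref{cor:nakano}, we then have $f_*\mathcal E=v_!(G^{\otimes w})$, where $G$ is the motive of $C\setminus s_0$ relative to $\{s_1,\dots,s_q\}$. Hence $\mu^j(v_!G^{\otimes w})=0$ for $j>\delta+w$.

There is a triangle $\un^{q-1}[-1]\to G\to h^1(C)$. So the fiber of $G^{\otimes w}\to h^1(C)^{\otimes w}$ is an iterated extension of motives $h^1(C)^{\otimes w'}[w'-w]$ with $w'<w$. The induction hypothesis and the long exact sequence finish the proof.
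\end{proof}

\section{Motivic decompositions of proper families}

\subsection{The complete local case}

\begin{prop}\label{prop:key}
Let $S=\Spec R$ with $R=\fo[[x_1,\dots,x_m]]$ and $\fo$ as above, and let $u$ be the inclusion of $S\setminus\{s\}$. Let $N$ be a direct factor of a finite sum of motives $h(X)\tw b$, where each $X$ is regular, connected and proper over $S$, with closed fiber of abelian type. Assume that no non-zero direct factor of $N$ is supported at $s$, and that $u_!u^*N\in\cD^{\le n}(S)$. Then $i^*N$ has degree $<n$.
\end{prop}

\begin{proof}
Let $S_0=\Spec R_0$ be the henselian scheme of Theorem \ref{thm:vanish}, and $\fm$ the maximal ideal of $R_0$. We shall move $N$ to $S_0$ without changing its stalk.

Put $e=m+1$. For each $X$, of dimension $d$, choose a weight truncation $P\to i^!h(X)$, with adjoint $\alpha:i_*P\to h(X)$. Let $\vartheta:i_*\un\tw{-d}\to\un\tw{e-d}$ be the Gysin morphism; it is defined over $S_0$. The pairing of \ref{num:dual} satisfies
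\begin{equation}\label{eq:beta}
\text{pairing}\circ(\alpha\otimes1)=\vartheta\circ i_*\beta
\end{equation}
for a morphism $\beta:P\otimes i^*h(X)\to\un\tw{-d}$. Under \eqref{eq:dual}, $\beta$ corresponds to the truncation. So it induces a surjection
\begin{equation}\label{eq:sur}
\cH(P)\twoheadrightarrow\cH_0\big((i^*h(X))^\vee\tw{-d}\big).
\end{equation}

By continuity, the following finite data descend to a finitely generated $R_0$-subalgebra $R_1\subset R$:
\begin{itemize}
\item the proper schemes $X$, with local equations in affine spaces which form part of a regular system of parameters at each point of the closed fiber;
\item the projector defining $N$, the pairings, the morphisms $\alpha$ and $\beta$, and the identities \eqref{eq:beta};
\item the quasi-finite schemes $W$, curves, triangles and retractions which show that $u_!u^*N\in\cD^{\le n}(S)$;
\item for each $W$, an ideal $J$ vanishing on $W$, and relations expressing an inclusion $\fm^r\subset J+(t_1,\dots,t_{\delta(W)})$.
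\end{itemize}
By Artin approximation \cite[Thm.~1.10]{Art}, there is an $R_0$-algebra map $R_1\to R_0$ congruent to the inclusion modulo $\fm^2$. Denote the pullbacks along it by primes.

The closed fibers are unchanged, and $i^*N'=i^*N$. The congruence modulo $\fm^2$ shows that $X'$ is regular of dimension $d$ along its closed fiber, hence regular everywhere. The last item gives $\delta(W')\le\delta(W)$. So $u_!u^*N'\in\cD^{\le n}(S_0)$.

We claim that $\mu(N')=0$. By \eqref{eq:beta} over $S_0$, the surjection \eqref{eq:sur} factors through the map $\cH(P)\to\cH_0(i^!h(X'))$ induced by $\alpha'$. The two targets have the same finite dimension, by \eqref{eq:dual} for $X'$. So this map is surjective too. Thus $\mu(N')\subset\cH_0(i^*N')$ is spanned by the projections of the images of the maps $i^*\alpha'=i^*\alpha$. These also span $\mu(N)$, which is zero by Lemma \ref{lm:split}.

The localization triangle now gives exact sequences
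$$0=\mu^j(N')\to\cH^j(i^*N)\to\mu^{j+1}(u_!u^*N').$$
The last term vanishes for $j\ge n$, by Theorem \ref{thm:vanish}. This holds for every $A$, so Lemma \ref{lm:detect} applies.
\end{proof}

\subsection{The decomposition theorem}

\begin{thm}\label{thm:main}
Let $f:X\to S$ be proper, with $X$ regular and with geometric fibers of abelian type. Let $h_S(X)=\bigoplus N_\lambda$ be as in Proposition \ref{prop:KS}, and let $w_\lambda$ be the degree of $P_\lambda$. At every point $x$ of codimension $c>0$ in $Z_\lambda$,
$$i_x^*N_\lambda\text{ has degree }<w_\lambda+c,\qquad i_x^!N_\lambda\text{ has degree }>w_\lambda+c.$$
The decomposition is a BCH-decomposition, simultaneously for all primes $\ell$. Its factors are unique up to order and isomorphism.
\end{thm}

\begin{proof}
Drop the index $\lambda$ and argue by induction on $c$. Localize $S$ at $x$. Then $N$ is indecomposable and is not supported at $x$. Let $y\ne x$ be a point of $Z$, and let $\delta$ be the dimension of its closure. It has codimension $c-\delta$ in $Z$, since $Z$ is catenary. So its stalk has degree $\le w+c-\delta$ and its costalk has degree $\ge w+c-\delta$. This holds by induction, or by the definition of $w$ if $y$ is generic.

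Spread out the cells of these motives, using continuity and noetherian induction. The stalks give $u_!u^*N\in\cD^{\le w+c}(S)$. The costalks show that $u_*u^*N$ is obtained, by extensions and direct factors, from motives
$$v_*\big(h^1(C)^{\otimes w'}\big)(b)[-a],\qquad a+w'+\delta(W)\ge w+c,$$
where $v:W\to S$ is quasi-finite and $W$ is regular and connected.

Complete $S$ and embed it in $\Spec\fo[[x_1,\dots,x_m]]$, as in \ref{num:dual}. Both descriptions persist. Indeed, each $W$ stays regular, and all its components keep the same $\delta$, because excellent local domains are formally equidimensional. Factors supported at the closed point are detected by $i^!N\to i^*N$, so there are still none. Proposition \ref{prop:key} gives the bound on the stalk.

For the costalk, let $\mathbb D$ be duality with respect to $\un\tw{m+1}$. With $\delta=\delta(W)$, it sends the motive displayed above to a Tate twist of
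$$v_!\big(h^1(C)^{\otimes w'}\big)[a+2w'+2\delta].$$
This lies in $\cD^{\le-a-w'-\delta}$. Hence $u_!u^*\mathbb DN\in\cD^{\le-w-c}$. By \ref{num:dual}, $\mathbb DN$ is a direct factor of a sum of twists of the motives of the components of $X$. It has no non-zero factor supported at the closed point. By Proposition \ref{prop:key}, $i^*\mathbb DN$ has degree $<-w-c$. So its dual $i^!N$ has degree $>w+c$.

Return to the original base. By continuity, there is a dense regular open $U\subset Z$ on which $N$ is a direct factor of the direct image, under a finite cover, of a sum of motives $h^1(C)^{\otimes(w+2b)}\tw b$. We may take the cover to be composed of an \'etale and a radicial one. Then $\rho_\ell(N|_U)$ is a local system placed in degree $w$, for every $\ell$. A cell of degree $j$ has cohomology only in degree $j$. So our bounds are the support and cosupport conditions which characterize the intermediate extension \cite[1.4.24]{BBD}, for the perverse t-structure of \cite{Gab}. Uniqueness is the Krull-Schmidt theorem.
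\end{proof}

To state relative hard Lefschetz, we may assume that $X$ is connected and replace $S$ by $f(X)$. Let $d$ be the dimension of the generic fiber. Call $p_\lambda=w_\lambda-\codim_SZ_\lambda-d$ the \emph{perversity} of $N_\lambda$, and put $M^p=\bigoplus_{p_\lambda=p}N_\lambda$.

\begin{thm}\label{thm:rhl}
Assume moreover that $f$ is projective, and let $L$ be relatively ample. For every $r\ge0$, the component $L^r:M^{-r}\to M^r\tw r$ is an isomorphism.
\end{thm}

\begin{proof}
Put $M=h_S(X)$. We may assume that $r>0$ and that $L$ is the class of a relatively very ample bundle $\mathcal L$. Let $Y=\Spec_X\Sym(\mathcal L^{\oplus r})$, and let $S'$ be its image in $\Spec_S\Sym(f_*\mathcal L^{\oplus r})$. The morphism $Y\to S'$ is proper. It is an isomorphism away from the zero section $v:S\to S'$, whose reduced preimage is $X$. So Theorem \ref{thm:main} applies to it. It gives $h_{S'}(Y)=N\oplus v_*M'$, where $N$ is indecomposable, with support $S'$ and $w=0$.

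The morphism $v^!h(Y)\to v^*h(Y)$ is the Euler class $(-L)^r:M\tw{-r}\to M$. It is also the sum of the identity of $M'$ and a morphism $v^!N\to v^*N$. Both $v^*N$ and $v^!N\tw r$ are direct factors of $M$, hence sums of some of the $N_\lambda$.

The point $v(\eta_\lambda)$ has codimension $\codim_SZ_\lambda+d+r$ in $S'$. By the bounds of Theorem \ref{thm:main} at this point, $p_\lambda<r$ for the factors of $v^*N$, and $p_\lambda>-r$ for those of $v^!N\tw r$. Morphisms between non-isomorphic indecomposables lie in the radical. So, modulo the radical and up to sign, the component in question is a direct summand of the identity of $M'\tw r$. It is therefore invertible.
\end{proof}

\subsection{Tate fibers and quadric bundles}

\begin{cor}\label{cor:tate}
Let $f:X\to S$ be proper, with $X$ regular and with mixed Tate geometric fibers. Then $h_S(X)$ has a BCH-decomposition with factors $j_{\lambda!*}(\rho_!(V_\lambda))(-n_\lambda)[-2n_\lambda]$, where $V_\lambda$ is a simple Artin representation of the fundamental group of a dense regular open subscheme of $Z_\lambda$. The factors are unique up to order and isomorphism.
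\end{cor}

\begin{proof}
By \ref{num:ab}, $P_\lambda$ is an indecomposable Artin-Tate motive of weight zero over $\kappa(\eta_\lambda)$. So it is $\rho_!(V_\lambda)\tw{-n_\lambda}$ with $V_\lambda$ simple. This isomorphism spreads to an open subscheme of $Z_\lambda$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{ex}
(1) Let $X\subset\PP(E)$ be the zero scheme of a quadratic form with values in a line bundle. Over an algebraically closed field of any characteristic, a quadratic form is a square or can be written $xy+q'$, with $q'$ in the other variables. By induction, its reduced zero locus is paved by affine spaces. So Corollary \ref{cor:tate} applies as soon as $X$ is regular. This removes from \cite[Thm.~B]{CDN} the hypotheses on the characteristic and on the degeneration loci.

(2) The corollary also applies when the geometric fibers are stratified by products of affine spaces and tori. Examples are toric fibers and unions of Schubert varieties.

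(3) Theorem \ref{thm:main} applies when the geometric fibers are stratified by products of curves and commutative algebraic groups. This includes degenerations of abelian varieties whose fibers are stratified by semi-abelian varieties, over any excellent base, provided that the total space is regular.
\end{ex}

\begin{thebibliography}{dCM05}
\bibitem[AO]{AO} D. Abramovich, F. Oort, \emph{Stable maps and Hurwitz schemes in mixed characteristic}, arXiv:math/9808074.
\bibitem[And]{And} Y. Andr\'e, \emph{Pour une th\'eorie inconditionnelle des motifs}, Publ. Math. IH\'ES 83 (1996).
\bibitem[AK]{AK} Y. Andr\'e, B. Kahn, \emph{Nilpotence, radicaux et structures mono\"\i dales}, Rend. Sem. Mat. Univ. Padova 108 (2002).
\bibitem[Art]{Art} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES 36 (1969).
\bibitem[BFIM]{BFIM} Y. Bae, J. Feusi, A. Iribar L\'opez, S. Molcho, \emph{Weight decomposition for toroidal abelian fibrations}, arXiv:2608.14337.
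\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem[Bon10]{Bon10} M. Bondarko, \emph{Weight structures vs. t-structures; weight filtrations, spectral sequences, and complexes}, J. K-Theory 6 (2010).
\bibitem[Bon14]{Bon14} M. Bondarko, \emph{Weights for relative motives: relation with mixed complexes of sheaves}, IMRN (2014).
\bibitem[Bon21]{Bon21} M. Bondarko, \emph{On weight complexes, pure functors, and detecting weights}, J. Algebra 574 (2021).
\bibitem[CDN]{CDN} M. Cavicchi, F. D\'eglise, J. Nagel, \emph{Motivic decompositions of families with Tate fibers: smooth and singular cases}, arXiv:2007.11447.
\bibitem[Cis]{Cis} D.-C. Cisinski, \emph{Cohomological methods in intersection theory}, in Lecture Notes in Math. 2292 (2021).
\bibitem[CD16]{CD16} D.-C. Cisinski, F. D\'eglise, \emph{\'Etale motives}, Compos. Math. 152 (2016).
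\bibitem[CD19]{CD19} D.-C. Cisinski, F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.
\bibitem[CH]{CH} A. Corti, M. Hanamura, \emph{Motivic decomposition and intersection Chow groups I}, Duke Math. J. 103 (2000).
\bibitem[dCM04]{dCM04} M. de Cataldo, L. Migliorini, \emph{The Chow motive of semismall resolutions}, Math. Res. Lett. 11 (2004).
\bibitem[dCM05]{dCM05} M. de Cataldo, L. Migliorini, \emph{The Hodge theory of algebraic maps}, Ann. Sci. \'ENS 38 (2005).
\bibitem[dJ]{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).
\bibitem[Deg]{Deg} F. D\'eglise, \emph{Orientation theory in arithmetic geometry}, in K-Theory (Mumbai, 2016), 2018.
\bibitem[Del]{Del} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).
\bibitem[Gab]{Gab} O. Gabber, \emph{Notes on some t-structures}, in Geometric aspects of Dwork theory, de Gruyter, 2004.
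\bibitem[GHM]{GHM} B. Gordon, M. Hanamura, J. Murre, \emph{Relative Chow-K\"unneth projectors for modular varieties}, J. reine angew. Math. 558 (2003).
\bibitem[GN]{GN} F. Guill\'en, V. Navarro Aznar, \emph{Sur le th\'eor\`eme local des cycles invariants}, Duke Math. J. 61 (1990).
\bibitem[Heb]{Heb} D. H\'ebert, \emph{Structure de poids \`a la Bondarko sur les motifs de Beilinson}, Compos. Math. 147 (2011).
\bibitem[ILO]{ILO} L. Illusie, Y. Laszlo, F. Orgogozo, \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque 363--364 (2014).
\bibitem[Jan]{Jan} U. Jannsen, \emph{Motives, numerical equivalence, and semi-simplicity}, Invent. Math. 107 (1992).
\bibitem[Kim]{Kim} S.-I. Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. 331 (2005).
\bibitem[Kle]{Kle} S. Kleiman, \emph{Algebraic cycles and the Weil conjectures}, in Dix expos\'es sur la cohomologie des sch\'emas, 1968.
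\bibitem[KW]{KW} J. Koll\'ar, J. Witaszek, \emph{Resolution and alteration with ample exceptional divisor}, arXiv:2102.03162.
\bibitem[Kri]{Kri} J.-L. Krivine, \emph{Anneaux pr\'eordonn\'es}, J. Analyse Math. 12 (1964).
\bibitem[Kun]{Kun} K. K\"unnemann, \emph{On the Chow motive of an abelian scheme}, Proc. Sympos. Pure Math. 55.1 (1994).
\bibitem[LL]{LL} E. Looijenga, V. Lunts, \emph{A Lie algebra attached to a projective variety}, Invent. Math. 129 (1997).
\bibitem[MSY]{MSY} D. Maulik, J. Shen, Q. Yin, \emph{Dualizable abelian fibrations}, arXiv:2602.19318.
\bibitem[NS]{NS} J. Nagel, M. Saito, \emph{Relative Chow-K\"unneth decompositions for conic bundles and Prym varieties}, IMRN (2009).
\bibitem[Ols]{Ols} M. Olsson, \emph{On proper coverings of Artin stacks}, Adv. Math. 198 (2005).
\bibitem[RV]{RV} S. Rastogi, V. Vaish, \emph{Intersection complex of any threefold as a Chow motive}, arXiv:2512.01297.
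\bibitem[Sai]{Sai} M. Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS 24 (1988).
\bibitem[Wil12]{Wil12} J. Wildeshaus, \emph{Motivic intersection complex}, Contemp. Math. 571 (2012).
\bibitem[Wil17]{Wil17} J. Wildeshaus, \emph{Intermediate extension of Chow motives of Abelian type}, Adv. Math. 305 (2017).
\end{thebibliography}
\end{document}
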